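\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sph}{\mathbb{S}^1}
\newcommand{\Om}{\Omega}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[A Short Proof for Rotating Two-Phase Hele-Shaw Flow]
{Well-Posedness and Stability for Rotating Two-Phase Hele-Shaw Flow:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorems of Escher, Guidotti, and Walker on two
fluids in a rotating Hele-Shaw cell with Coriolis effects. A Cauchy integral
reduces the problem to an equation on the circle. Existence, stability, and
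instability then follow from one contraction, applied on three time intervals.
\end{abstract}

\maketitle

\section{Introduction}

When a Hele-Shaw cell containing two fluids is spun about its axis, the heavier
fluid is driven outward, surface tension resists the deformation of the
interface, and the Coriolis force deflects the flow. The last effect was
introduced for one fluid in \cite{Sch,WC} and for two fluids in \cite{GBM,AGM}.
In complex notation it turns Darcy's law into
$$
\nabla P_j=-(\alpha_j-i\beta_j)\,v_j\,,\qquad j=\ii,\oo\,,
$$
so that the conditions on the interface involve oblique derivatives of the
pressures.

Escher, Guidotti, and Walker \cite{EGW} proved that this problem has a unique
classical solution for nearly circular initial interfaces, and that the centered
circle is stable if the outer fluid is denser and unstable if the inner one is.
They transform to fixed domains, solve an elliptic problem in each phase by
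Fredholm and Schauder theory, and arrive at an equation which is implicit in the
time derivative. The multiplier theorem of \cite{AB} is used to resolve this
equation and again to obtain an analytic semigroup. Three theorems on fully
nonlinear parabolic equations from \cite{Lun} complete the argument.

In this paper the same results are proved directly, in the same function spaces
and for the same parameters. Apart from elementary facts, only the classical
Plemelj--Privalov theorem is taken for granted. There are three steps. First,
both pressures are obtained from one Cauchy integral with real density and its
mirror image in the wall. This satisfies all conditions at a fixed time except
the pressure jump, and the interface enters the remaining equation only through
nonsingular kernels. Second, the symbol of the linearization differs from a
homogeneous one by two orders. The linear estimate therefore follows by scaling,
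and the error can be summed term by term. Third, with the largest linear growth
rate as a time weight, a single contraction gives existence on $[0,1]$, stability
on $[0,\infty)$, and instability on $(-\infty,0]$. No change of domain, resolvent
estimate, or spectral decomposition is needed.

The individual tools have a long history, and what is offered here is their
combination. Boundary integrals for moving interfaces are used in \cite{BMO}, and
their splitting into a Hilbert transform and a regular part in \cite{HLS,Amb}.
Closest to our first step are the work of Ye and Tanveer \cite{YT} on nearly
circular two-phase bubbles in the plane and that of Matioc and Walker \cite{MW},
who treat the one-phase problem in star-shaped domains by a double layer
potential; see also \cite{GGPS}. These papers do not include rotation. The last
two admit much rougher interfaces and need correspondingly finer estimates. Our
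linear estimate is a case of maximal regularity in the sense of Da Prato and
Grisvard \cite{DG}, proved by the argument familiar from the heat equation. The
contraction is of Lyapunov--Perron type, cf.\ \cite[Ch.~9]{Lun}, and the use of a
fastest growing mode to prove instability is standard, see e.g.\ \cite{GHS}. The
variable $\rho+\rho^2/2$ used below is taken from \cite[Sect.~4]{EGW}.

\section{Governing Equations and Main Results}

We recall the model from \cite{EGW} and then state the two theorems. The plane is
identified with $\C$, so that the scalar product is $x\cdot y=\re(\bar x y)$.

\subsection{Governing Equations}

The cell is the disc $\Om=[|x|<R]$ with $R\ge2$, and it rotates with angular
velocity $\omega>0$. The inner ($j=\ii$) and outer ($j=\oo$) fluids have
densities $\varrho_j>0$ and Darcy coefficients $\alpha_j>0$, $\beta_j\ge0$. The
surface tension is $\sigma>0$. Put
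$$
\gamma_j:=\varrho_j\omega^2/2\,,\qquad \Theta_j:=\alpha_j+i\beta_j\,.
$$
The velocity belonging to a pressure $P_j$ will always be
\begin{equation}\label{darcy}
v_j:=-\nabla P_j/\bar\Theta_j
=-|\Theta_j|^{-2}\big(\alpha_j\nabla P_j+\beta_j\,i\nabla P_j\big)\,.
\end{equation}
Since $\operatorname{div}(i\nabla P_j)=0$, it is divergence free exactly when
$P_j$ is harmonic.

\subsection{The System in Terms of $\rho$ and $P_j$}

For noninteger $r>0$, the little H\"older space $h^r$ is the closure of
$BUC^\infty$ in the H\"older space $BUC^r$, whose norm is written $\|\cdot\|_r$.
Functions on $\sph$ are viewed as $2\pi$-periodic functions of $\theta$. Fix
$\delta\in(0,1)$ and $a\in(0,1/4)$. Each $\rho$ in
$$
\mathcal V:=\{\rho\in h^{4+\delta}(\sph)\,;\ \|\rho\|_\infty<a\}
$$
defines a curve $\Gamma_\rho$ with parametrization
$$
z(\theta):=\big(1+\rho(\theta)\big)e^{i\theta}\,.
$$
It divides $\Om$ into an inner part $\Om_\rho^\ii$ and an outer part
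$\Om_\rho^\oo$, and $-iz'$ is an outward normal. Curvature and centrifugal force
produce the pressure jump
$$
\mathcal K(\rho):=\sigma\,
\frac{(1+\rho)^2+2\rho'^2-(1+\rho)\rho''}{[(1+\rho)^2+\rho'^2]^{3/2}}
+(\gamma_\oo-\gamma_\ii)(1+\rho)^2\,,
$$
and the free boundary problem is
\begin{align}
\Delta P_j&=0&&\text{in }\Om^j_{\rho(t)}\,,\quad j=\ii,\oo\,,\label{Pa}\\
(P_\ii-P_\oo)\circ z&=\mathcal K(\rho)&&\text{on }\sph\,,\label{Pb}\\
(1+\rho)\,\partial_t\rho&=(v_j\circ z)\cdot(-iz')
&&\text{on }\sph\,,\quad j=\ii,\oo\,,\label{Pc}\\
v_\oo\cdot x&=0&&\text{on }\partial\Om\,.\label{Pd}
\end{align}
In \cite{EGW} the kinematic condition is written
$\partial_t\rho=v_j\cdot\nabla N_\rho$ with $N_\rho=|x|-1-\rho(x/|x|)$. This is
\eqref{Pc}, because $(1+\rho)(\nabla N_\rho)\circ z=-iz'$.

For an interval $J$ let
$$
X(J):=C\big(J,h^{4+\delta}(\sph)\big)\cap C^1\big(J,h^{1+\delta}(\sph)\big)\,.
$$
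A \emph{classical solution} on $J$ consists of $\rho\in X(J)$ with values in
$\mathcal V$ and pressures $P_j(t)\in h^{2+\delta}(\Om^j_{\rho(t)})$ for which
\eqref{Pa}--\eqref{Pd} hold pointwise.

\subsection{Main Theorems}

The following are Theorems 2.1 and 2.2 of \cite{EGW}.

\begin{thm}\label{T1}
Every $\rho_0$ in a suitable open zero neighborhood $\mathcal O$ in
$h^{4+\delta}(\sph)$ is the initial value of a classical solution to
\eqref{Pa}--\eqref{Pd} on $[0,1]$. Any other classical solution with this initial
value agrees with it on their common interval of existence, up to a function of
time added to both pressures.
\end{thm}

Every centered circle, with constant pressures, is an equilibrium. As in
\cite{EGW}, convergence to the trivial solution $\rho=0$ therefore refers to
perturbations which leave the amount of each fluid unchanged.

\begin{thm}\label{T2}
For $\varrho_\oo>\varrho_\ii$ the trivial solution is stable in
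$h^{4+\delta}(\sph)$, and it attracts nearby interfaces enclosing the area $\pi$
at an exponential rate. For $\varrho_\ii>\varrho_\oo$ it is unstable.
\end{thm}

Quantitative versions are stated and proved in Section~\ref{stable}.

\section{Proof of Theorem~\ref{T1}}\label{existence}

Two elementary facts will be used freely. The real or complex spaces $h^r(\sph)$
and $h^r(\sph\times\sph)$ are Banach algebras, so inversion and convergent power
series define smooth maps on them. Translations are isometric and strongly
continuous on $h^r(\sph)$, so the Fej\'er means of $g\in h^r(\sph)$ converge to
$g$ and have norm at most $\|g\|_r$. The symbol of a multiplier acting on real
functions is only given for $n\ge0$, its value at $-n$ being the complex
conjugate.

\subsection{An Equivalent Problem on the Circle}

For a fixed interface and a prescribed jump $g$, consider
\begin{equation}\label{E}
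\begin{aligned}
\Delta P_j&=0\ \text{ in }\Om_\rho^j\,,&\qquad
(P_\ii-P_\oo)\circ z&=g\,,\\
v_\oo\cdot x&=0\ \text{ on }\partial\Om\,,&
\big((v_\ii-v_\oo)\circ z\big)\cdot(-iz')&=0\,.
\end{aligned}
\end{equation}
We set
$$
d_n:=\alpha_\ii+\alpha_\oo\frac{1+R^{-2n}}{1-R^{-2n}}+i(\beta_\ii-\beta_\oo)\,,
\quad n\ge1\,,\qquad d_\infty:=\Theta_\ii+\bar\Theta_\oo\,.
$$
These numbers have positive real part, and $d_n=d_\infty+O(R^{-2n})$.

\begin{prop}\label{ell}
There is an open zero neighborhood $\mathcal W\subset\mathcal V$ such that, for
$\rho\in\mathcal W$ and $g\in h^{2+\delta}(\sph)$, problem \eqref{E} has a
solution $P_j\in h^{2+\delta}(\Om^j_\rho)$, unique up to a common constant. The
flux
$$
\mathcal M(\rho)g:=(v_j\circ z)\cdot(-iz')
$$
has mean zero and vanishes for constant $g$. The map
$\mathcal M:\mathcal W\to\mathcal L\big(h^{2+\delta}(\sph),h^{1+\delta}(\sph)\big)$
is smooth, and $\mathcal M(0)$ is the multiplier with symbol $-n/d_n$, $n\ge1$.
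\end{prop}

To construct the pressures we take a \emph{real} density
$f\in h^{2+\delta}(\sph)$ and put
$$
\Phi(x):=\frac1{2\pi i}\int_0^{2\pi}\frac{f(s)\,z'(s)}{z(s)-x}\,\rd s\,,\qquad
W(x):=\Phi(x)+\overline{\Phi(R^2/\bar x)}\,,\qquad W_j:=W|_{\Om_\rho^j}\,.
$$
The Plemelj--Privalov theorem (see \cite[Ch.~7]{Kre} or \cite[Ch.~2]{Mus}) states
the following for a positively oriented regular $C^2$ Jordan curve $z$ and any
complex $f\in C^\delta(\sph)$. On either side of the curve, $\Phi$ belongs to
$BUC^\delta$, with norm at most $C\|f\|_\delta$. Its limit at $z(\theta)$ from
outside is
\begin{equation}\label{plemelj}
\frac1{2\pi i}\int_0^{2\pi}\big(f(s)-f(\theta)\big)
\frac{z'(s)}{z(s)-z(\theta)}\,\rd s\,,
\end{equation}
and its limit from inside is obtained by adding $f(\theta)$.

\begin{lem}\label{trace}
The functions $W_j$ are holomorphic and belong to $h^{2+\delta}(\Om^j_\rho)$, and
$W_\oo$ is real on $\partial\Om$. If $\mathcal T(\rho)f:=W_\oo\circ z$, then
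$W_\ii\circ z=f+\mathcal T(\rho)f$. Near $\rho=0$ the map $\mathcal T$ is smooth
with values in $\mathcal L\big(h^{2+\delta}(\sph),h^{2+\delta}(\sph,\C)\big)$,
and
\begin{equation}\label{T0}
\mathcal T(0)f=-\sum_{n\ge1}
\big(\hat f_{-n}e^{-in\theta}+R^{-2n}\hat f_ne^{in\theta}\big)\,.
\end{equation}
\end{lem}

\begin{proof}
Integration by parts shows that $\Phi'$ is the Cauchy integral with density
$f'/z'$. Repeating this, we see that $f\mapsto\Phi$ is bounded from
$C^{k+\delta}(\sph)$ to $BUC^{k+\delta}(\Om^j_\rho)$ for $k\le3$. Since
$BUC^{3+\delta}\subset h^{2+\delta}$, approximation of $f$ by smooth functions
gives $\Phi\in h^{2+\delta}(\Om_\rho^j)$. The second term of $W$ is holomorphic
in the disc $[|x|<R^2/(1+a)]$, which contains $\overline\Om$, and $W=2\re\Phi$ on
$\partial\Om$. This proves the assertions about $W_j$. For $\rho=0$ it also shows
that \eqref{plemelj}, which by the residue theorem then equals
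$$
\Pi f:=-\sum_{n\ge1}\hat f_{-n}e^{-in\theta}\,,
$$
defines a bounded operator in the norm of $h^{2+\delta}$. In this case
$\Phi(x)=-\sum_{n\ge1}\hat f_{-n}x^{-n}$ for $|x|>1$, whence \eqref{T0}.

To see the dependence on $\rho$, consider the doubly periodic function
$$
Q(\theta,s):=\frac{z(s)-z(\theta)}{e^{is}-e^{i\theta}}
=\frac{s-\theta}{e^{is}-e^{i\theta}}
\int_0^1z'\big(\theta+\tau(s-\theta)\big)\,\rd\tau\,.
$$
The factor in front of the integral is smooth on the strip $|s-\theta|<2\pi$,
which covers the torus. So $\rho\mapsto Q$ is a continuous affine map from
$h^{4+\delta}(\sph)$ to $h^{3+\delta}(\sph\times\sph)$, and $Q=1$ for $\rho=0$.
Logarithmic differentiation gives
$$
\frac{z'(s)}{z(s)-z(\theta)}
=\frac{ie^{is}}{e^{is}-e^{i\theta}}+\frac{\partial_sQ}{Q}\,.
$$
Inserting this in \eqref{plemelj}, we obtain
\begin{align*}
\big(\mathcal T(\rho)f\big)(\theta)=\Pi f(\theta)
&+\frac1{2\pi i}\int_0^{2\pi}\frac{\partial_sQ(\theta,s)}{Q(\theta,s)}
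\big(f(s)-f(\theta)\big)\,\rd s\\
&+\frac1{2\pi i}\int_0^{2\pi}
\frac{z(\theta)\,\overline{z'(s)}}{R^2-z(\theta)\,\overline{z(s)}}\,f(s)\,\rd s\,.
\end{align*}
Near $\rho=0$ both kernels are smooth functions of $\rho$ with values in the
Banach algebra $h^{2+\delta}(\sph\times\sph)$. Each integral is a bounded
bilinear function of such a kernel and of $f\in h^{2+\delta}(\sph)$, with values
in $h^{2+\delta}(\sph,\C)$. Hence $\mathcal T$ is smooth.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ell}]
Suppose first that $P_\ii,P_\oo$ solve \eqref{E} with $g=0$. The boundary terms
in the divergence theorem then cancel, and \eqref{darcy} yields
$$
0=\sum_j\int_{\Om^j_\rho}\operatorname{div}(P_jv_j)\,\rd x
=-\sum_j\alpha_j\int_{\Om^j_\rho}|v_j|^2\,\rd x\,.
$$
This proves uniqueness. In particular, a constant $g$ gives constant pressures
and no flux.

For existence we take $P_j:=\re(\Theta_jW_j)$. These functions are harmonic, and
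$v_j=-\overline{W_j'}$. Along any parametrized curve $\zeta$ we therefore have
$$
(v_j\circ\zeta)\cdot(-i\zeta')=-\big(\im W_j\circ\zeta\big)'\,.
$$
Now $\im W_\oo=0$ on $\partial\Om$, and $\im W_\ii=\im W_\oo$ on $\Gamma_\rho$
because $f$ is real. Thus both conditions on the velocities in \eqref{E} hold for
every $f$. It only remains to solve
$$
L(\rho)f:=\alpha_\ii f+\re\big((\Theta_\ii-\Theta_\oo)\mathcal T(\rho)f\big)=g\,.
$$
By \eqref{T0}, $L(0)$ has the symbol $\ell_0=\alpha_\ii$ and
$$
\ell_n=\alpha_\ii-\tfrac12(\bar\Theta_\ii-\bar\Theta_\oo)
-\tfrac12R^{-2n}(\Theta_\ii-\Theta_\oo)=\tfrac12(1-R^{-2n})\,d_n\ne0\,,
\qquad n\ge1\,.
$$
As $1/\ell_n=2/d_\infty+O(R^{-2n})$, the multiplier with symbol $1/\ell_n$ is the
sum of the bounded operator $g\mapsto-4\re(\Pi g/\bar d_\infty)$ and a
convolution with a smooth function. So $L(0)$ is invertible on
$h^{2+\delta}(\sph)$. By Lemma~\ref{trace}, $L(\rho)^{-1}$ exists and is smooth
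in $\rho$ on a zero neighborhood $\mathcal W$. Hence
$$
\mathcal M(\rho)g=-\partial_\theta\im\big(\mathcal T(\rho)L(\rho)^{-1}g\big)
$$
has mean zero, and $\mathcal M$ is smooth. Finally, by \eqref{T0}, the symbol of
$-\partial_\theta\im\mathcal T(0)$ is $-\frac n2(1-R^{-2n})$, and division by
$\ell_n$ gives $-n/d_n$.
\end{proof}

The left side of \eqref{Pc} is the time derivative of
$$
u:=\rho+\rho^2/2\,,\qquad\text{and}\qquad
|\Om^\ii_\rho|=\pi+\int_0^{2\pi}u\,\rd\theta\,.
$$
The substitution $\rho\mapsto u$ is a diffeomorphism near zero, both in
$h^{4+\delta}(\sph)$ and in $h^{1+\delta}(\sph)$. By Proposition~\ref{ell}, as
long as $\|u\|_{4+\delta}$ is small, classical solutions on $J$ (modulo constants
in the pressures) correspond exactly to solutions $u\in X(J)$ of
\begin{equation}\label{evol}
\partial_tu=F(u):=\mathcal M(\rho)\mathcal K(\rho)\,,\qquad
\rho=\sqrt{1+2u}-1\,.
\end{equation}
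The map $F$ is smooth from a zero neighborhood in $h^{4+\delta}(\sph)$ to
$h^{1+\delta}(\sph)$. It vanishes on constants, and its values have mean zero.
Since $F(u)=\mathcal M(\rho)\big(\mathcal K(\rho)-\mathcal K(0)\big)$, its
derivative $A:=\partial F(0)$ is
$$
Au=\mathcal M(0)\big(-\sigma(u''+u)+2(\gamma_\oo-\gamma_\ii)u\big)\,.
$$
In agreement with \cite{EGW}, this is the multiplier with symbol
\begin{equation}\label{q}
q_0=0\,,\qquad
q_n=-\frac{n}{d_n}\big(\sigma(n^2-1)+2(\gamma_\oo-\gamma_\ii)\big)\,,
\quad n\ge1\,.
\end{equation}
The remainder $G(u):=F(u)-Au$ also vanishes on constants and has mean zero. As
$\partial^2F$ is bounded near zero, small $u,\tilde u\in h^{4+\delta}(\sph)$
satisfy
\begin{equation}\label{quad}
\|G(u)-G(\tilde u)\|_{1+\delta}\le
C\big(\|u\|_{4+\delta}+\|\tilde u\|_{4+\delta}\big)\|u-\tilde u\|_{4+\delta}\,.
\end{equation}

\subsection{Local Well-Posedness}

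Let $e^{tA}$ denote the multiplier with symbol $e^{tq_n}$. Since
$\re q_n\to-\infty$, we may define
$$
\lambda:=\max_{n\ge1}\re q_n\,.
$$
The next lemma contains all the linear theory that is needed.

\begin{lem}\label{lin}
(i) If $g\in h^{4+\delta}(\sph)$, then $w(t):=e^{tA}g$ belongs to $X([0,\infty))$
and solves $\partial_tw=Aw$. Moreover,
$\|w(t)-\hat g_0\|_{4+\delta}\le Ce^{\lambda t}\|g\|_{4+\delta}$.

(ii) Let $J$ be a closed interval and $t_0:=\inf J\ge-\infty$. Suppose that
$f\in C\big(J,h^{1+\delta}(\sph)\big)$ has values of mean zero and that the
integral in \eqref{mr} is finite for $t\in J$. Then
$$
(Df)(t):=\int_{t_0}^te^{(t-s)A}f(s)\,\rd s
$$
belongs to $X(J)$ and solves $\partial_ty=Ay+f$. With $C$ independent of $J$,
\begin{equation}\label{mr}
\|(Df)(t)\|_{4+\delta}\le C\max_{s\in J\cap[t-1,t]}\|f(s)\|_{1+\delta}
+C\int_{t_0}^te^{\lambda(t-s)}\|f(s)\|_{1+\delta}\,\rd s\,.
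\end{equation}
\end{lem}

\begin{proof}
Assume at first that all functions are trigonometric polynomials in $\theta$ of
bounded degree. The differential equations then hold mode by mode. Both estimates
of the lemma follow, on splitting $Df$ at $s=t-1$, from the three bounds
\begin{align}
\|e^{tA}g\|_{4+\delta}&\le Ce^{\lambda t}\|g\|_{1+\delta}\,,
&&t\ge1\,,\quad\hat g_0=0\,,\label{b1}\\
\|e^{tA}g\|_r&\le C\|g\|_r\,,
&&0\le t\le1\,,\quad r\in\{1+\delta,4+\delta\}\,,\label{b2}\\
\Big\|\int_0^\tau e^{tA}g(t)\,\rd t\Big\|_{4+\delta}
&\le C\max_{[0,\tau]}\|g(t)\|_{1+\delta}\,,&&0\le\tau\le1\,.\label{b3}
\end{align}
To prove these, note that $\hat g_ne^{in\theta}$ is an average of translates of
$g$ with unimodular weights. Therefore
\begin{equation}\label{mode}
\|\hat g_ne^{in\theta}\|_r\le\|g\|_r\,,\qquad
\|\hat g_ne^{in\theta}\|_{4+\delta}\le C|n|^3\|g\|_{1+\delta}\,,\qquad n\ne0\,.
\end{equation}
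This gives \eqref{b1}, because
$|e^{tq_n}|\le e^{\lambda(t-1)}|e^{q_n}|$ for $t\ge1$, $n\neq0$, and
$\sum|n|^3|e^{q_n}|<\infty$.

Next write $\sigma/d_\infty=b+ic$, so that $b>0$, and put
$p(\xi):=-b|\xi|^3-ic\,\xi^3$. By \eqref{q} we have $|q_n-p(n)|\le C|n|$, and
hence
$$
|e^{tq_n}-e^{tp(n)}|\le Ct|n|\,e^{-bt|n|^3/2}\,,\qquad 0\le t\le1\,.
$$
For $n\ne0$ the right side is at most $Cn^{-2}$, and its integral over $t$ is at
most $C|n|^{-5}$. In view of \eqref{mode}, replacing $q_n$ by $p(n)$ in
\eqref{b2} or \eqref{b3} changes the constant by at most $C\sum_{n\ne0} n^{-2}$.
It thus suffices to prove these two bounds for the multiplier $U(t)$ with symbol
$e^{tp(n)}$.

Let $\psi$ be the function on $\R$ with Fourier transform $e^p$. Since
$p\in C^2(\R)$, each $\xi^ke^{p(\xi)}$ is integrable together with its first two
derivatives. Thus $|\psi^{(k)}(x)|\le C_k(1+x^2)^{-1}$ for all $k\ge0$. By
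homogeneity of $p$,
$$
U(t)g(\theta)=\int_\R\psi(x)\,g(\theta-t^{1/3}x)\,\rd x\,,
$$
which implies \eqref{b2}. For $k\ge1$ we have $\int\psi^{(k)}=0$, and so
$$
\big|\partial_\theta^{k+1}U(t)g(\theta)\big|
=t^{-k/3}\Big|\int_\R\psi^{(k)}(x)\big(g'(\theta-t^{1/3}x)-g'(\theta)\big)\,\rd x\Big|
\le Ct^{(\delta-k)/3}\|g\|_{1+\delta}\,.
$$
Let $y:=\int_0^\tau U(t)g(t)\,\rd t$, where $\|g(t)\|_{1+\delta}\le1$, and let
$h>0$. Using $k=3$ for $t<h^3$ and $k=4$ for $t>h^3$, we get
$$
|y^{(4)}(\theta+h)-y^{(4)}(\theta)|
\le C\int_0^{h^3}t^{(\delta-3)/3}\,\rd t
+Ch\int_{h^3}^\infty t^{(\delta-4)/3}\,\rd t\le Ch^\delta\,.
$$
As $y$ is periodic and $\|y\|_\infty\le C$, this proves \eqref{b3}.

In the general case we approximate $g$ and $f(s)$ by their Fej\'er means, which
converge locally uniformly in $s$. By \eqref{b1} and \eqref{b2}, the integral
$Df$ converges absolutely in $h^{1+\delta}(\sph)$. By the estimates just proved
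and dominated convergence, the approximations to $w$ and $Df$ converge in
$h^{4+\delta}(\sph)$, locally uniformly in time. Their time derivatives converge
likewise in $h^{1+\delta}(\sph)$, since
$A\in\mathcal L\big(h^{4+\delta}(\sph),h^{1+\delta}(\sph)\big)$.
\end{proof}

We can now pass from small solutions of the linearized equation to solutions of
\eqref{evol}. Put
$$
\|u\|_J:=\sup_{t\in J}e^{-\lambda t}\|u(t)\|_{4+\delta}\,.
$$

\begin{prop}\label{fix}
Assume that
$$
J=[0,1]\,,\qquad\text{or}\qquad J=[0,\infty)\text{ and }\lambda<0\,,
\qquad\text{or}\qquad J=(-\infty,0]\text{ and }\lambda>0\,.
$$
There is $\varepsilon_0>0$ with the following property. If $w\in X(J)$ solves
$\partial_tw=Aw$ and $\varepsilon:=\|w\|_J\le\varepsilon_0$, then \eqref{evol}
has a solution $u\in X(J)$ with $\|u-w\|_J\le\varepsilon/2$. In the first two
cases, $u(0)=w(0)$.
\end{prop}

\begin{proof}
In all three cases $e^{\lambda t}$ is bounded and integrable on $J$. Let $u$ and
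$\tilde u$ belong to the complete metric space
$\{u\in C(J,h^{4+\delta}(\sph))\,;\,\|u\|_J\le2\varepsilon\}$. For small
$\varepsilon_0$, \eqref{quad} applies and gives
$$
\|G(u(s))-G(\tilde u(s))\|_{1+\delta}
\le C\varepsilon\,e^{2\lambda s}\|u-\tilde u\|_J\,.
$$
Then \eqref{mr} yields, after decreasing $\varepsilon_0$,
$$
\|DG(u)-DG(\tilde u)\|_J
\le C\varepsilon\Big(\sup_{s\in J}e^{\lambda s}+\int_Je^{\lambda s}\,\rd s\Big)
\|u-\tilde u\|_J\le\tfrac14\|u-\tilde u\|_J\,.
$$
Taking $\tilde u=0$ shows that $\|DG(u)\|_J\le\varepsilon/2$. So
$u\mapsto w+DG(u)$ is a contraction of this space into itself. By
Lemma~\ref{lin}, its fixed point lies in $X(J)$ and solves \eqref{evol}. If
$\inf J=0$, then $DG(u)$ vanishes at $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $u_0:=\rho_0+\rho_0^2/2$ be small. Proposition~\ref{fix}, with $J=[0,1]$ and
$w(t)=e^{tA}u_0$, provides a solution with $u(0)=u_0$ and
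$\|u(t)\|_{4+\delta}\le C\|u_0\|_{4+\delta}$. Proposition~\ref{ell} supplies the
pressures and their uniqueness.

It remains to show that the interface is unique. Let $u$ solve \eqref{evol} on
any interval $[0,T]$, with $\|u(t)\|_{4+\delta}<\eta$ for a small $\eta>0$ to be
fixed. Let $\tilde u=\tilde\rho+\tilde\rho^2/2$ come from an arbitrary classical
solution with the same initial value, and let $t_*$ be the largest time up to
which $u=\tilde u$. Suppose that both exist beyond $t_*$. By continuity,
$\|\tilde u\|_{4+\delta}<\eta$ on some interval $I=[t_*,t_*+\tau]$ with
$0<\tau\le1$, so $\tilde u$ solves \eqref{evol} there. Comparison of Fourier
coefficients shows that $u-\tilde u=D\big(G(u)-G(\tilde u)\big)$, where $D$ is
formed on $I$. By \eqref{quad} and \eqref{mr},
$$
\max_I\|u-\tilde u\|_{4+\delta}\le C\eta\max_I\|u-\tilde u\|_{4+\delta}\,,
$$
with $C$ independent of $I$ and $T$. Fix $\eta$ with $C\eta<1$. Then $u=\tilde u$
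on $I$, contrary to the choice of $t_*$. The theorem follows on taking
$\mathcal O$ so small that the solutions constructed above have norm less than
$\eta$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{stable}

Since $\re(1/d_n)>0$ and $\gamma_j=\varrho_j\omega^2/2$, formula \eqref{q} shows
that $\re q_1>0$ if $\varrho_\ii>\varrho_\oo$, and that $\re q_n<0$ for all
$n\ge1$ if $\varrho_\oo>\varrho_\ii$. Accordingly $\lambda>0$ or $\lambda<0$, and
we are in one of the two remaining cases of Proposition~\ref{fix}. All solutions
below are taken so small that the uniqueness just proved applies to them. We
begin with instability.

\begin{thm}\label{unst}
Let $\varrho_\ii>\varrho_\oo$. There is a classical solution on $(-\infty,0]$
with $\rho(0)\ne0$ and $\|\rho(t)\|_{4+\delta}\le Ce^{\lambda t}$. Consequently
the trivial solution is unstable, even under perturbations preserving the area.
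\end{thm}

\begin{proof}
Choose $n\ge1$ with $\re q_n=\lambda$, and let $w$ be a small positive multiple
of $\re e^{q_nt+in\theta}$. Then $\partial_tw=Aw$ and
$\|w(t)\|_{4+\delta}=\varepsilon e^{\lambda t}$ for a small $\varepsilon>0$.
Proposition~\ref{fix} gives a solution of \eqref{evol} with
$$
\tfrac12\varepsilon e^{\lambda t}\le\|u(t)\|_{4+\delta}
\le\tfrac32\varepsilon e^{\lambda t}\,,\qquad t\le0\,.
$$
Its mean is constant in time and hence zero. The initial values $u(-T)$ tend to
zero as $T\to\infty$, yet the solution starting at $u(-T)$ reaches $u(0)\ne0$ at
time $T$.
\end{proof}

For the stability statement, let $\rho_\infty>-1$ be the constant determined by
$\pi(1+\rho_\infty)^2=|\Om^\ii_{\rho_0}|$.

\begin{thm}\label{st}
Let $\varrho_\oo>\varrho_\ii$. There are $\varepsilon_1,M>0$ such that every
$\rho_0\in h^{4+\delta}(\sph)$ with $\|\rho_0\|_{4+\delta}\le\varepsilon_1$ is
the initial value of a classical solution on $[0,\infty)$, unique as in
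Theorem~\ref{T1}, and
$$
\|\rho(t)-\rho_\infty\|_{4+\delta}+\|\partial_t\rho(t)\|_{1+\delta}
\le Me^{\lambda t/2}\|\rho_0-\rho_\infty\|_{4+\delta}\,,\qquad t\ge0\,.
$$
If $|\Om^\ii_{\rho_0}|=\pi$, then $\rho_\infty=0$ and $e^{\lambda t/2}$ can be
replaced by $e^{\lambda t}$.
\end{thm}

\begin{proof}
The mean of $u_0=\rho_0+\rho_0^2/2$ is $m=\rho_\infty+\rho_\infty^2/2$. Let
$J=[0,\infty)$ and $w(t):=e^{tA}(u_0-m)$, so that
$\|w\|_J\le C\|u_0-m\|_{4+\delta}$ by Lemma~\ref{lin}. If $m=0$,
Proposition~\ref{fix} gives at once a global solution with $u(0)=u_0$ and
$\|u(t)\|_{4+\delta}\le Ce^{\lambda t}\|u_0\|_{4+\delta}$.

For general $m$ we solve $y=w+DG(m+y)$ in the same way, now using the norm
$\|y\|_*:=\sup_{t\ge0}e^{-\lambda t/2}\|y(t)\|_{4+\delta}$. We have $G(m)=0$ and
$$
\int_0^te^{\lambda(t-s)}e^{\lambda s/2}\,\rd s\le\frac{2}{|\lambda|}\,e^{\lambda t/2}\,.
$$
By \eqref{quad} and \eqref{mr}, the map $y\mapsto DG(m+y)$ therefore vanishes at
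zero and has Lipschitz constant $C\varepsilon_1\le1/4$ on the ball
$\|y\|_*\le2\|w\|_*$. With the resulting fixed point $y$, the function $u:=m+y$
solves \eqref{evol}, $u(0)=u_0$, and
$\|u(t)-m\|_{4+\delta}\le Ce^{\lambda t/2}\|u_0-m\|_{4+\delta}$.

In both cases
$\|\partial_tu\|_{1+\delta}=\|F(u)-F(m)\|_{1+\delta}\le C\|u-m\|_{4+\delta}$. The
estimates pass from $u$ to $\rho$ through
$u-m=(\rho-\rho_\infty)\big(1+\frac12(\rho+\rho_\infty)\big)$ and
$\partial_tu=(1+\rho)\partial_t\rho$.
\end{proof}

This completes the proof of Theorem~\ref{T2}. The case $m=0$, in which
$\rho_0+\rho_0^2/2$ has mean zero and is small in $h^{4+\delta}(\sph)$, is the
one treated in the stability proof of \cite[Sect.~4]{EGW}. In that case the decay
rate obtained here is exactly that of the linearized problem.

\end{document}
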